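\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ctr}[1]{\langle #1\rangle}

\title{\textbf{Independent Set Reconfiguration Is PSPACE-Complete\\ on Graphs of Treewidth Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An independent set of a graph can be viewed as a set of tokens on pairwise nonadjacent vertices.
In Token Jumping, a move takes one token to another vertex and keeps the set independent; in Token Sliding, the move must also follow an edge.
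Reachability under either rule is easy on trees, and it was recently shown to be $\NP$-hard on graphs of treewidth four.
We prove that it is $\PSPACE$-complete on graphs of treewidth three and maximum degree four, even for maximum independent sets.
We also give such graphs of order $n$ in which a shortest sequence has $2^{\Omega(n)}$ moves.
The proof uses subgraphs that are attached at three vertices and behave like a counter with one test: the net number of tokens that have passed through the subgraph determines whether one of the three vertices may be occupied.
The sets of integers that can be tested in this way are closed under operations that suffice to evaluate quantified Boolean formulas.
\end{abstract}

\section{Introduction}\label{sec:intro}

Combinatorial reconfiguration studies how the solutions of a search problem are connected by elementary changes.
Its basic question is whether two given solutions are joined by a chain of solutions in which each differs from the next by one such change.
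The surveys of van den Heuvel~\cite{Heuvel} and Nishimura~\cite{Nishimura} describe the area.

In \textsc{Independent Set Reconfiguration}, the input is a graph $G$ with two independent sets $I$ and $I'$ of equal size, and each vertex of $I$ carries a token.
Under \emph{Token Jumping}, a move takes one token to any unoccupied vertex, provided that the occupied set remains independent.
Under \emph{Token Sliding}, the old and the new position must be adjacent.
Under \emph{Token Addition/Removal}, a move adds or removes one token, and the size of the independent set may not fall below a given threshold.
In each case, the question is whether some sequence of moves leads from $I$ to $I'$.

The problem is $\PSPACE$-complete under all three rules~\cite{HearnDemaine,Ito,KMM}.
On trees, Token Jumping connects any two independent sets of equal size, by a result of Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM}, and Demaine et al.~\cite{Demaine} decide Token Sliding in linear time.
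These results do not extend to all graphs of bounded treewidth.
Wrochna~\cite{Wrochna} proved $\PSPACE$-completeness for some constant bandwidth, and van der Zanden~\cite{Zanden} did so for planar graphs of maximum degree three and constant bandwidth.
How small the treewidth of hard instances can be is a long-standing question.
Abbas, Hamieh, Mouawad and Slim~\cite{AHMS} recently proved that Token Jumping and Token Sliding are $\NP$-hard at treewidth four, and they record the conjecture that both are solvable in polynomial time at treewidth two.
Their result leaves open the case of treewidth three, as well as $\PSPACE$-hardness at treewidth four.

Our construction has a parallel in the algorithm of Hoang~\cite{Hoang} for sliding $k$-path vertex covers on trees.
There, a rooted subtree whose tokens are all movable is summarized by one integer, its token count.
A properly rooted subtree has one prescribed configuration for each count, and consecutive prescribed configurations are joined by moving one token through the root.
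What the subtree permits at its attaching vertex depends only on the count, through a comparison with a number that a recurrence computes from smaller subtrees.
A similar summary appears in our hardness proof.
Our subgraphs also have one integer, one standard state for each of its values, and one test at an attaching vertex, and they are again built by a recurrence.
The difference is that they are attached at three vertices, so the integer can count tokens that pass through rather than tokens that are stored.
The test is then no longer a comparison with one number.

\subsection{Our Results}\label{sec:results}

The main result settles the case of treewidth three for all three rules.

\begin{theorem}\label{thm:main}
\textsc{Independent Set Reconfiguration} is $\PSPACE$-complete under each of Token Jumping, Token Sliding and Token Addition/Removal on graphs of treewidth at most three and maximum degree at most four, even when $I$ and $I'$ are maximum independent sets.
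\end{theorem}

Compared with~\cite{AHMS}, Theorem~\ref{thm:main} lowers the treewidth and strengthens $\NP$-hardness to $\PSPACE$-completeness.
Two is the only value of the treewidth that it leaves undecided.
The proof has three ingredients.
\begin{itemize}
\item We describe maximum independent sets by a single \emph{walker} that moves in an auxiliary directed graph (Lemma~\ref{lem:graph}).
Each arc has a label that counts its forward traversals minus its backward traversals.
The independent set records only the parities of the labels, and small gadgets forbid chosen combinations of parities.

\item We introduce \emph{filters} (Definition~\ref{def:filter}).
A filter for a set $A\subseteq\Z$ is a part of the directed graph that the walker can always cross.
After $2m$ net crossings, it forbids a given parity on one outside arc unless $m\in A$.
A filter meets the rest of the construction in only three arcs.
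New filters are obtained by placing old ones on three parallel paths, which keeps the treewidth at most three (Lemma~\ref{lem:width}) and turns every correctness proof into a question about a subgraph of the hexagonal lattice (Lemma~\ref{lem:simulation}).

\item We construct filters that test one binary digit of $m$ (Corollary~\ref{cor:waves}), filters for sumsets (Lemma~\ref{lem:sum}), and filters that test whether a whole interval lies in a set (Lemma~\ref{lem:interval}).
Sumsets express existential quantifiers, and interval tests express universal ones.
Each operation uses only one copy of the previous filter, so the construction has polynomial size.
\end{itemize}

The filters for binary digits also give an unconditional lower bound.

\begin{theorem}\label{thm:length}
There are a constant $c>0$ and infinitely many graphs $G$ of treewidth at most three and maximum degree at most four with the following property.
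Two maximum independent sets of $G$ are reachable from one another under Token Jumping and Token Sliding, but every sequence between them has at least $2^{c|V(G)|}$ moves.
\end{theorem}

A \emph{$k$-path vertex cover} is a vertex set that meets every path on $k$ vertices.
A known reduction~\cite{Bresar,HSY} transfers Theorem~\ref{thm:main} to these sets, in contrast with the polynomial-time algorithms on trees~\cite{Hoang,HSY}.

\begin{corollary}\label{cor:kpvc}
For every fixed $k\geq2$, the reconfiguration of minimum $k$-path vertex covers is $\PSPACE$-complete under Token Jumping and under Token Sliding on graphs of treewidth at most three.
\end{corollary}

Several devices in the proof come from earlier work.
Abbas et al.~\cite{AHMS} also use maximum independent sets, signed counts of moves, and a triangle that forbids three vertices from being occupied together.
They test whether a count lies in an interval by joining one vertex to a path of triangles; filters replace that gadget.
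Parity constraints on the edges of a graph that cannot all hold are due to Tseitin~\cite{Tseitin}.
A single agent that changes the gadgets it traverses appears in the framework of Demaine, Grosof, Lynch and Rudoy~\cite{Gadgets}.
Expressions over sets of integers were studied by Stockmeyer and Meyer~\cite{SM} and by McKenzie and Wagner~\cite{MW}, and our encoding of clauses by digits is the textbook reduction to \textsc{Subset Sum}~\cite{CLRS}.
The only external result needed for the hardness proof is that deciding the truth of a quantified Boolean formula in prenex form with a $3$-CNF matrix is $\PSPACE$-complete~\cite{SM}.

Section~\ref{sec:prelim} defines walker systems and their graphs.
Section~\ref{sec:filters} defines filters and explains how they are combined, and Section~\ref{sec:operations} constructs the filters we need.
Section~\ref{sec:hardness} proves the three results above, and Section~\ref{sec:conclusion} discusses what is left.

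\section{Preliminaries}\label{sec:prelim}

This section fixes notation and introduces walker systems.
We then turn a walker system into a graph whose maximum independent sets move exactly as the walker does.

\subsection{Notation}

All congruences without a stated modulus are modulo two.
For sets $A,B\subseteq\Z$ and $c\in\Z$, we write $A+B=\{a+b:a\in A,\ b\in B\}$ and $A+c=A+\{c\}$.
Intervals consist of integers.
The symbol $\mathbf{1}_{P}$ equals one if the statement $P$ holds and zero otherwise.

A \emph{tree decomposition} of a graph is a tree of vertex sets, called \emph{bags}, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree.
Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least possible width.
A graph is \emph{attachable at} a vertex set $Y$ if it has a tree decomposition of width at most three with a bag containing $Y$.
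If two graphs are attachable at $Y$ and share no vertex outside $Y$, then joining two such bags by an edge gives a decomposition of width at most three of their union.

If a token of a maximum independent set jumps from $u$ to $v$, then $u$ and $v$ are adjacent, since otherwise $v$ could be added to the set.
Thus, jumps between maximum independent sets are slides.
With a threshold one below the maximum size, removals and additions must alternate, so Token Addition/Removal gives the same reachability relation.
It therefore suffices to study Token Jumping.

\subsection{Walker Systems}

A \emph{walker system} consists of a finite directed graph without loops, a node $o$ called the \emph{origin}, and a family of pairwise disjoint \emph{clauses}.
A clause is a list of three or four arcs with a prescribed parity for each.
Every node is incident with two or three arcs, and a node with three arcs is a \emph{junction}.
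We require that no arc joins two junctions and that every junction is incident with an arc that lies in no clause.

An integer labeling $f$ of the arcs \emph{violates} a clause if every arc of the clause has a label of the prescribed parity.
The \emph{excess} of a node is the sum of the labels on its incoming arcs minus the sum on its outgoing arcs.
A \emph{state} is a pair $(w,f)$, where $w$ is the node holding the \emph{walker}, the labeling $f$ violates no clause, and every node $u$ has excess $\mathbf{1}_{u=w}-\mathbf{1}_{u=o}$.
In a \emph{step}, the walker traverses an incident arc.
The label of that arc increases by one if the walker follows its direction and decreases by one otherwise.
The step is allowed if no clause is violated afterwards.
Every step can be undone.

\subsection{The Graph of a Walker System}\label{sec:graph}

The graph $G$ of a walker system has one vertex $v_e$, called a \emph{variable}, for every arc $e$.
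We give each arc a sign $\sigma_e\in\{0,1\}$, and we let
\[
X(w,f)=\{v_e:f(e)\equiv\sigma_e\}.
\]
If $e$ lies in a clause, then $\sigma_e$ is its prescribed parity.
For a node $u$, let $\chi_u\in\{0,1\}$ be congruent to $\mathbf{1}_{u=o}+\sum_e(\sigma_e+1)$, where the sum runs over the arcs at $u$.
We choose the remaining signs so that $\chi_u=0$ at every junction.
This is possible because each junction has an arc that lies in no clause and meets no other junction.

Each node and each clause receives a \emph{gadget} of new vertices, joined to the variables $v_1,v_2,\dots$ of its arcs as follows.
\begin{enumerate}[(G1)]
\item A node with two arcs and $\chi_u=0$ receives one vertex, adjacent to $v_1$ and $v_2$.
\item A node with two arcs and $\chi_u=1$ receives an edge $t_1t_2$, with $t_i$ adjacent to $v_i$.
\item A junction receives a triangle $t_1t_2t_3$, with $t_i$ adjacent to $v_i$, and one further vertex adjacent to $v_1,v_2,v_3$.
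\item A clause with three arcs receives a triangle $t_1t_2t_3$, with $t_i$ adjacent to $v_i$.
\item A clause with four arcs receives triangles $t_1t_2s$ and $t_3t_4s'$ and the edge $ss'$, with $t_i$ adjacent to $v_i$.
\end{enumerate}
There are no other edges; in particular, no two variables are adjacent.
Gadget vertices have degree at most three.
A variable meets at most one junction and at most one clause, so it has degree at most four.

\begin{lemma}\label{lem:graph}
For every state $S$ of a walker system, one can compute in polynomial time a maximum independent set $I(S)$ of $G$ such that the following hold for all states $S,S'$.
\begin{enumerate}[(a)]
\item If steps lead from $S$ to $S'$, then jumps lead from $I(S)$ to $I(S')$.
\item If $\ell$ jumps lead from $I(S)$ to $I(S')$, then at most $\ell$ steps lead from $S$ to a state whose labels have the same parities as those of $S'$.
\end{enumerate}
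\end{lemma}

\begin{proof}
We count tokens gadget by gadget and show that a maximum independent set has the wrong parity at exactly one node.
For a set $X$ of variables, let $k_u$ be the number of its members at the node $u$, and call $u$ \emph{faulty} if $k_u\not\equiv\chi_u$.
Since $\sum_uk_u=2|X|$ and $\sum_u\chi_u$ is odd, the number $\varphi(X)$ of faulty nodes is odd.
For $X=X(w,f)$, the only faulty node is $w$.
Let $\nu(X)$ be the number of clauses whose variables all lie in $X$.

Delete the neighbors of $X$ from every gadget.
For $k_u=0,1,\dots$, the independence number of what remains is $1,0,0$ in (G1), it is $1,1,0$ in (G2), and it is $2,1,1,0$ in (G3).
In each case, it equals
\[
\mu_u-\tfrac12k_u-\tfrac12\mathbf{1}_{u\text{ is faulty}},
\]
with $\mu_u=1,\frac32,2$, respectively.
The gadgets (G4) and (G5) hold one and two tokens, respectively, and they hold one fewer exactly when all their variables lie in $X$.
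Hence, the largest independent set whose set of variables is $X$ has size
\[
\mu-\tfrac12\varphi(X)-\nu(X)
\]
for a constant $\mu$.
If the system has a state, the maximum independent sets are therefore exactly the sets with $\varphi(X)=1$ and $\nu(X)=0$ in which every gadget is filled optimally.
Let $I(S)$ be such a set with variables $X(S)$.
\begin{enumerate}[(a)]
\item Maximum independent sets with the same variables are joined by jumps.
For (G1)--(G4), this holds because the gadget is a disjoint union of cliques.
In (G5), a filling takes one available vertex from each triangle, but not both $s$ and $s'$, and any two fillings are joined by moving the two tokens in a suitable order.

Now consider one step.
After exchanging its two states if necessary, their sets of variables are $X$ and $X\cup\{v_e\}$.
Remove $v_e$ from a maximum independent set with variables $X\cup\{v_e\}$.
The clause gadgets are still filled optimally, so some node gadget is not.
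One of its cliques thus has no token but has a vertex with no neighbor in $X$.
Adding that vertex gives a maximum independent set with variables $X$, one jump away.

\item Every jump is a slide, so it changes the occupation of at most one variable $v_e$.
Such a change reverses the faultiness of both ends of $e$.
There is exactly one faulty node before and after, so the faulty node moves along $e$.
Letting the walker follow the faulty node gives allowed steps, because $\nu=0$ throughout.
\qedhere
\end{enumerate}
\end{proof}

Two consecutive forward traversals of an arc carry one token through its variable, from the gadget at its head to the gadget at its tail.
In this sense, the labels count the tokens that have passed.

\section{Filters}\label{sec:filters}

We now define filters and describe the one construction by which all of them are built.
We show that this construction is governed by a subgraph of the hexagonal lattice and that it preserves treewidth three.
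We then prove that a weaker kind of filter, which is easier to design, can always be upgraded.

\subsection{Boxes and Filters}

A \emph{box} is a part of a walker system, formed by a set $U$ of nodes other than the origin, the arcs incident with $U$, and the clauses that contain these arcs.
Exactly one arc, the \emph{entry}, goes into $U$, exactly one arc, the \emph{exit}, goes out of $U$, and a directed path leads from the entry to the exit.
One clause, the \emph{output clause}, consists of the entry, the exit, a third arc of the box, and one outside arc, called the \emph{probe}.
It prescribes the same parity for the entry and the exit.
The other clauses are \emph{internal}: they contain only arcs of the box.

A state of a box is a labeling of its arcs that violates no internal clause and is of one of two kinds.
In a \emph{rest state}, the walker is outside and all nodes of $U$ have excess zero.
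The entry and the exit then have the same label, which is the \emph{position} of the state.
In an \emph{inner state}, the walker is at a node of $U$, that node has excess one, and the other nodes have excess zero.
The entry label then exceeds the exit label by one.
Two states of the box are adjacent if they differ by one step; from a rest state, the walker may come in through either the entry or the exit.
A \emph{pass} is a path between rest states at consecutive positions whose other states are inner states.

A state of the box is \emph{blocking} if the three arcs of the box in the output clause have their prescribed parities, and it is \emph{clear} otherwise.
Thus, the probe can have its prescribed parity only while the box is clear.
All inner states are clear.
For $A\subseteq\Z$, let
\[
\overline A=\{2m:m\in\Z\setminus A\}.
\]

\begin{definition}\label{def:filter}
A box whose output clause prescribes even labels for the entry and the exit is a \emph{one-sided filter} for $A\subseteq\Z$ if it has rest states $S_n$ at position $n$ for all $n\in\Z$, and clear rest states $Q_{2m}$ at position $2m$ for all $m\in A$, with the following properties.
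\begin{enumerate}[(F1)]
\item For every $n$, a pass joins $S_n$ and $S_{n+1}$.
\item Either a pass joins $Q_{2m}$ to $S_{2m-1}$ for every $m\in A$, or a pass joins $Q_{2m}$ to $S_{2m+1}$ for every $m\in A$.
\item Every rest state that is connected to $S_0$ and has its position in $\overline A$ is blocking.
\end{enumerate}
The states $S_n$ are its \emph{standard states}.
The box is a \emph{filter} for $A$ if moreover $Q_{2m}=S_{2m}$ for all $m\in A$.
\end{definition}

States at odd positions are always clear.
Hence, the standard state $S_n$ of a filter is clear exactly when $n\notin\overline A$.

We use two relabelings.
To \emph{shift} a filter by $c$, add $c$ to the labels and to the prescribed parities on a directed path from the entry to the exit.
The shifted filter behaves as before, with $\overline A+c$ in place of $\overline A$; in particular, a shift by $2c$ gives a filter for $A+c$.
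To \emph{reverse} a box, reverse all its arcs and negate all labels.
Reversal turns a filter, or a one-sided filter, for $A$ into one for $-A$, and it exchanges the two alternatives in (F2).

\subsection{Theta Boxes and the Hexagonal Lattice}\label{sec:theta}

Let $\Lambda$ be the graph on the triples $(x,y,z)\in\Z^3$ with $x-y-z\in\{0,1\}$, in which two triples are adjacent if they differ by one in a single coordinate.
We call $x$ the \emph{level}, and we write
\[
[y,z]=(y+z,\,y,\,z),\qquad \ctr{y,z}=(y+z+1,\,y,\,z).
\]
The vertices $[y,z]$ are \emph{outer vertices}, and the vertices $\ctr{y,z}$ are \emph{centers}.
The center $\ctr{y,z}$ has an \emph{$x$-edge} to $[y,z]$, a \emph{$y$-edge} to $[y+1,z]$, and a \emph{$z$-edge} to $[y,z+1]$.
Each level induces a two-way infinite path
\[
\dots,\ [y,z+1],\ \ctr{y,z},\ [y+1,z],\ \ctr{y+1,z-1},\ [y+2,z-1],\ \dots.
\]
A \emph{climb} is a walk that starts at an outer vertex, takes its $x$-edge, stays in the new level, and ends at an outer vertex.

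We delete parts of $\Lambda$ by rules of two kinds.
\begin{itemize}
\item A \emph{vertex rule} specifies distinct coordinates $\xi$ and $\eta$, a parity $\pi$, an integer $c$, and a filter for a set $A$.
It deletes all vertices with $\xi\in\overline A+c$ and $\eta\equiv\pi$.
\item An \emph{edge rule} deletes all $y$-edges, or all $z$-edges, at the centers $\ctr{y,z}$ whose coordinates $y$ and $z$ have specified parities.
\end{itemize}

A finite list of rules, together with a \emph{blocking parity} $\rho$, defines a \emph{theta box}.
It has two junctions $J$ and $J'$ and three directed \emph{lines}.
The $x$-line begins with the entry and ends at $J$, the $y$-line and the $z$-line go from $J$ to $J'$, and the exit leaves $J'$.
The output clause lists the entry, the last arc of the $y$-line, the exit, and the probe, in this order.
It prescribes even labels for the entry and the exit and the parity $\rho$ for the last arc of the $y$-line.

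We grow the lines toward $J$, starting with the entry and the last arcs of the other two lines as the three \emph{current arcs}.
To \emph{extend} a line means to add a node with two arcs at its free end, the new arc becoming current.
The rules are processed one at a time.
\begin{itemize}
\item For a vertex rule, extend the $\xi$-line and the $\eta$-line.
Then insert the filter, shifted by $c$, into the $\xi$-line in the direction of that line.
The current arc becomes one of its entry and exit, and the other one becomes current.
The probe of the filter is the current arc of the $\eta$-line, with prescribed parity $\pi$.
\item For an edge rule that deletes the $y$-edges at centers with $y\equiv\alpha$ and $z\equiv\beta$, extend the $z$-line once and the $y$-line twice.
Let $e$ enter and $e'$ leave the last node added.
Add a clause that prescribes $\alpha+1$ for $e$, $\alpha$ for $e'$, and $\beta$ for the current arc of the $z$-line.
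Rules for $z$-edges are symmetric.
\end{itemize}
Finally, extend each line once more and join the three current arcs at $J$.
The clauses are pairwise disjoint, and no arc joins two junctions.
The first and last arcs of the $z$-line lie in no clause.
Thus, the requirements on walker systems are met.

The same rules also define a \emph{closed theta system}.
There, the $x$-line starts at $J'$, the origin is $J'$, and there is no exit and no output clause.

When the walker is not inside a line, all arcs of that line outside the inserted filters have the same label, and this label is the position of each filter on the line.
If the walker is at $J$, the three labels form a center of $\Lambda$.
If it is at $J'$ or outside the box, they form an outer vertex.
In a rest state with labels $[y,z]$, the position of the box is $y+z$, and the state is blocking exactly when $y+z$ is even and $y\equiv\rho$.

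Let $\Lambda'$ be the subgraph of $\Lambda$ left by the rules.
For a vertex $v$ of $\Lambda'$, let $T(v)$ be the state in which the lines carry the coordinates of $v$ and every inserted filter is in a standard state.
The walker is at $J$ if $v$ is a center.
Otherwise, it is outside the box, or at $J'$ in a closed system.
No clause is violated in $T(v)$, because a standard state is blocking only at positions that its rule forbids.

\begin{lemma}\label{lem:simulation}
The following hold for every theta box and every closed theta system.
\begin{enumerate}[(a)]
\item If $u$ and $v$ are adjacent in $\Lambda'$, then $T(u)$ and $T(v)$ are connected.
In a theta box, a climb from $u$ to $v$ in $\Lambda'$ gives a pass from $T(u)$ to $T(v)$.
\item In every state connected to $T(v)$ in which the walker is at $J$, at $J'$, or outside, the labels of the lines form a vertex of the component of $v$ in $\Lambda'$.
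\end{enumerate}
\end{lemma}

\begin{proof}
We identify the edges of $\Lambda$ with the complete traversals of the lines.
The clause of an edge rule can be violated only when the walker is at its node, since otherwise $e$ and $e'$ have equal labels.
It is violated there exactly when the traversal in progress corresponds to an edge deleted by that rule.
\begin{enumerate}[(a)]
\item The walker traverses the line whose coordinate changes, and it crosses each filter on that line by a pass from (F1).
It remains to check the output clauses of the inserted filters.
A filter that holds the walker is clear.
Any other filter on the traversed line is in its state at $u$ or at $v$, and its probe lies on another line, whose label is the same at $u$ and $v$.
A filter on another line has the same state at $u$ and $v$, and its probe has its label at $u$ or at $v$.
In both cases, the filter and its probe look as they do in $T(u)$ or in $T(v)$, so the clause is not violated.
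In a theta box, the walker moves between $J'$ and the outside along the exit, which is in no internal clause.
During a climb, it needs to do so only at the end.

\item Every inserted filter stays in the component of its standard states.
Consider the moments when the walker is at $J$, at $J'$, or outside.
By (F3), the labels at such a moment form a vertex that no vertex rule deletes.
Between two consecutive moments, the walker uses the exit, or returns to the end of a line where it started, or traverses one line completely.
In the first two cases, the labels of the lines are unchanged.
In the third, the walker visits the node of every edge rule on that line, so it follows an edge that is not deleted.
\qedhere
\end{enumerate}
\end{proof}

Part (b) uses only (F3), so it also holds when a rule is given a one-sided filter.
The proof of (a) applies to any choice of rest states for the inserted filters with two properties: the states on the traversed line are joined by passes, and at both $u$ and $v$ every filter whose probe has its prescribed parity is clear.
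We use these two extensions only in Lemma~\ref{lem:upgrade}.

\subsection{Treewidth}

From now on, every filter is a theta box, possibly shifted or reversed, and so are all filters inserted in it.
The \emph{graph of a box} consists of the variables of its arcs and of its probe, together with the gadgets of its nodes and clauses.
In this subsection, we identify an arc with its variable.

\begin{lemma}\label{lem:width}
The graph of a theta box is attachable at the set formed by its entry, its exit and its probe.
The graph of a closed theta system has treewidth at most three.
\end{lemma}

\begin{proof}
We sweep the three lines in the order in which they were built, using induction on the nesting depth.
First, each of the gadgets (G1)--(G4), together with its variables, is attachable at its variables.
For (G1) and (G2), one bag suffices.
For a triangle, use the path of bags
\[
\{v_1,v_2,v_3,t_1\},\quad\{v_2,v_3,t_1,t_2\},\quad\{v_3,t_1,t_2,t_3\}.
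\]
The further vertex of (G3) forms one more bag with $v_1,v_2,v_3$.
The half of (G5) on $v_1,v_2,t_1,t_2,s$ is attachable at $\{v_1,v_2,s\}$, by the bags $\{v_1,v_2,s,t_1\}$ and $\{v_2,s,t_1,t_2\}$, and the other half is symmetric.

Let $a$, $a'$ and $b$ be the entry, the exit and the probe, and let $p$ and $q$ be the last arcs of the $y$-line and the $z$-line.
Start with the path of bags
\[
\{a,a',b,s'\},\quad\{a,a',s,s'\},\quad\{a,a',s,p\},\quad\{a,a',p,q\},
\]
where $s$ and $s'$ belong to the gadget of the output clause.
Attach the halves of that gadget at $\{a,p,s\}$ and $\{a',b,s'\}$, and attach the gadget of $J'$ at $\{a',p,q\}$.
The last bag contains the three initial current arcs.

Each time a current arc $e$ is replaced by an arc $e'$, continue the path with the bag consisting of the three current arcs and $e'$.
If the replacement is an extension, attach the gadget of the new node at $\{e,e'\}$.
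If the extension completes an edge rule, attach the gadget of its clause, whose third arc is a current arc of another line.
If the replacement inserts a filter, then its entry, exit and probe lie in the new bag, and the induction hypothesis attaches its graph there.
Shifting and reversing can only exchange gadgets of types (G1) and (G2), which does not affect the argument.
At the end, attach the gadget of $J$ at the three current arcs.
The first bag contains $a$, $a'$ and $b$, as required.

For a closed system, start instead with the bag $\{a,p,q\}$, where $a$ is the first arc of the $x$-line, and attach the gadget of $J'$ there.
\end{proof}

\subsection{Upgrading One-Sided Filters}

In a one-sided filter, the walker can produce the clear state from one side only.
A parallel line lets it reach that side without crossing the filter.

\begin{lemma}\label{lem:upgrade}
A one-sided filter for $A$ can be turned into a filter for $A$ by adding a constant number of arcs.
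The standard state of the new filter at an odd position $n$ contains the old filter in its standard state $S_n$.
\end{lemma}

\begin{proof}
We place the given box on the $z$-line of a theta box whose $y$-line carries only the labels zero and one.
By reversing the box before and after the construction if necessary, we may assume that $Q_{2m}$ is joined to $S_{2m-1}$.
The blocking parity is odd, and the rules are as follows.
\begin{enumerate}[(i)]
\item Delete the $y$-edges at all centers with $y$ odd.
\item Delete the vertices with $z\in\overline A$ and $x$ even, using the given box.
\end{enumerate}
We describe a state by a vertex of $\Lambda$ and a state of the given box.
The new standard state at position $n$ is
\[
\begin{cases}
[0,n]\text{ with }S_n,&n\text{ odd},\\
[0,n]\text{ with }Q_n,&n\text{ even and }n\notin\overline A,\\
[1,n-1]\text{ with }S_{n-1},&n\in\overline A.
\end{cases}
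\]
It is clear whenever $n\notin\overline A$.

To verify (F1), let $n$ be even.
From position $n-1$, the walker goes to $\ctr{0,n-1}$, where the given box is at an odd position and hence clear.
\begin{itemize}
\item \textbf{Case 1: $n\notin\overline A$.}
The walker takes the $z$-edge to $[0,n]$, using the pass from $S_{n-1}$ to the clear state $Q_n$.
For the next pass, it goes through $\ctr{0,n}$ and $[1,n]$ to $\ctr{1,n-1}$, and on the last edge it returns the given box from $Q_n$ to $S_{n-1}$.
\item \textbf{Case 2: $n\in\overline A$.}
The walker takes the $y$-edge to $[1,n-1]$.
For the next pass, it goes to $\ctr{1,n-1}$, with the given box still in $S_{n-1}$.
\end{itemize}
In both cases, the walker continues through $[1,n]$ and $\ctr{0,n}$ to $[0,n+1]$, taking the given box through $S_n$ to $S_{n+1}$.
These vertices have the odd level $n+1$, so the probe of the given box does not have its prescribed parity.

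For (F3), rule (i) and Lemma~\ref{lem:simulation}(b) show that $y\in\{0,1\}$ in every rest state connected to the standard states.
A clear rest state at an even position $n$ thus has the labels $[0,n]$, and rule (ii) gives $n\notin\overline A$.
\end{proof}

\section{Operations on Filters}\label{sec:operations}

This section constructs filters for binary digits, for sumsets, and for interval tests.
In each proof, we give the rules and the outer vertices that represent the states $S_n$ and $Q_{2m}$.
By Lemma~\ref{lem:simulation}, properties (F1) and (F2) then follow from climbs in $\Lambda'$, and (F3) follows from the component of $\Lambda'$ that contains these vertices.

\subsection{Binary Digits}

For $t\geq1$, let
\[
W_t=\{m\in\Z:m\bmod2^t<2^{t-1}\}.
\]
Thus, $W_t$ consists of the integers whose binary digit of weight $2^{t-1}$ is zero.
A \emph{wave of order $t$} is a translate of $W_t$.

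\begin{lemma}\label{lem:parity}
The set $W_1=2\Z$ has a filter of constant size.
\end{lemma}

\begin{proof}
We force the walker to alternate between the $y$-line and the $z$-line.
Delete the $y$-edges at the centers with $y\not\equiv z$ and the $z$-edges at the centers with $y\equiv z$, and let the blocking parity be odd.
The component of $[0,0]$ is the path
\[
\dots,\ [m,m],\ \ctr{m,m},\ [m+1,m],\ \ctr{m+1,m},\ [m+1,m+1],\ \dots.
\]
It has one outer vertex in each level, and these vertices give the standard states.
At position $2m$, the vertex is $[m,m]$, which is blocking exactly when $m$ is odd.
\end{proof}

Since $\overline{W_1}=4\Z+2$, vertex rules can now use any residue class modulo four.
The next lemma makes an inserted filter advance at half the speed of the box.

\begin{lemma}\label{lem:doubling}
A filter for $A$ can be turned into a filter for $\{m:\lfloor m/2\rfloor\in A\}$ by adding a constant number of arcs.
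\end{lemma}

\begin{proof}
We confine the labels to a staircase and attach one clear state to each even level.
The blocking parity is even, and the rules are as follows.
\begin{enumerate}[(i)]
\item Delete the vertices with $x\equiv1\pmod4$ and $z$ odd.
\item Delete the vertices with $x\equiv3\pmod4$ and $y$ odd.
\item Delete the $y$-edges at the centers with $y$ even and $z$ odd.
\item Delete the vertices with $z\in\overline A+1$ and $y$ odd.
\end{enumerate}
We first ignore (iv).
Below, $y$ and $z$ denote even integers.
Rule (iii) cuts each even level into the segments
\begin{equation}\label{eq:segment}
[y-1,z+1],\quad\ctr{y-1,z},\quad[y,z],\quad\ctr{y,z-1}.
\end{equation}
By (i), a level congruent to $1$ modulo four consists of disjoint edges, each joining some $\ctr{y,z}$ to $[y+1,z]$.
By (ii), a level congruent to $3$ consists of disjoint edges, each joining some $\ctr{y,z}$ to $[y,z+1]$.
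Following the $x$-edges at the ends of these edges, we see that the segment of $[y,z]$ is linked upward only to the segment of $[y+2,z]$ if $y+z\equiv0\pmod4$, and only to the segment of $[y,z+2]$ if $y+z\equiv2\pmod4$.
Likewise, each segment has exactly one link downward.

Hence, the component of $[0,0]$ has one segment in each even level.
Its standard states at the positions $4j,\dots,4j+3$ are given by
\[
[2j,2j],\quad[2j+1,2j],\quad[2j+2,2j],\quad[2j+2,2j+1],
\]
and consecutive ones are joined by climbs.
By \eqref{eq:segment}, the only other outer vertices of the component are $[2j-1,2j+1]$ in level $4j$ and $[2j+1,2j+1]$ in level $4j+2$.
These two are clear, and each is reached by a climb from the standard vertex one level below.
The standard vertices in even levels are blocking.

In this component, rule (iv) affects only the two vertices just named, and it keeps them exactly when $j\in A$.
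We have thus built a one-sided filter for the set of all $m\in\{2j,2j+1\}$ with $j\in A$.
Lemma~\ref{lem:upgrade} completes the proof.
\end{proof}

Since $W_{t+1}=\{m:\lfloor m/2\rfloor\in W_t\}$, induction and shifting give the following consequence.

\begin{corollary}\label{cor:waves}
Every wave of order $t$ has a filter with $O(t)$ arcs.
\end{corollary}

Call a set \emph{$r$-simple} if it is given as an intersection of at most $r$ waves of order at most $r$.
A vertex rule for such a set is realized by one rule for each wave, at a total cost of $O(r^2)$ arcs.
For $0\leq t\leq r$, the sets
\[
2^t\Z=W_1\cap\dots\cap W_t
\qquad\text{and}\qquad
[0,2^t)+2^r\Z=W_{t+1}\cap\dots\cap W_r
\]
are $r$-simple, and so are their translates.
We need one more family.

\begin{lemma}\label{lem:two-point}
For all integers $u$ and $v$, the set $\{u,v\}+2^r\Z$ is $r$-simple, and suitable waves can be computed in polynomial time.
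\end{lemma}

\begin{proof}
We choose one wave containing $u$ and $v$ for each order where this is possible.
Let $1\leq t\leq r$.
Unless $v\equiv u+2^{t-1}\pmod{2^t}$, some $2^{t-1}$ consecutive residues modulo $2^t$ include both $u$ and $v$, and we choose the corresponding wave.
The intersection of the chosen waves contains $\{u,v\}+2^r\Z$.

Let $m$ lie outside this set, and let $t$ be least such that $m$ is congruent to neither $u$ nor $v$ modulo $2^t$.
By symmetry, we may assume that $m\equiv u+2^{t-1}\pmod{2^t}$.
As $m\not\equiv v\pmod{2^t}$, a wave of order $t$ was chosen.
It contains $u$, so it does not contain $m$.
\end{proof}

\subsection{Sumsets}

In the next box, the walker can circulate freely in every odd level, and so it can split the position between the two lines in any way.

\begin{lemma}\label{lem:sum}
Let $A$ be an intersection of finitely many sets with given filters, and let $B$ be an $r$-simple set with a given element $b_0$.
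Then $A+B$ has a filter that uses one copy of each given filter and $O(r^2)$ further arcs, apart from a constant number of arcs for each given filter.
\end{lemma}

\begin{proof}
We test both summands in the even levels and impose nothing in the odd levels.
The blocking parity is odd, and the rules are as follows.
\begin{enumerate}[(i)]
\item Delete the vertices with $y\in\overline B$ and $x$ even.
\item Delete the vertices with $z\in\overline A$ and $x$ even.
\end{enumerate}
The standard state at position $n$ is given by $[2b_0,n-2b_0]$ if $n$ is odd and by $[2b_0+1,n-1-2b_0]$ if $n$ is even.
For odd $n$, the walk
\[
[2b_0,n-2b_0],\quad\ctr{2b_0,n-2b_0},\quad[2b_0+1,n-2b_0]
\]
is a climb in $\Lambda'$, because $b_0\in B$ and $n-2b_0$ is odd.
For even $n$, the whole level $n+1$ lies in $\Lambda'$, so a climb leads from every surviving outer vertex of level $n$ to the standard vertex of level $n+1$.
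This proves (F1).

If $m=a+b$ with $a\in A$ and $b\in B$, then $[2b,2a]$ survives and is clear.
It gives $Q_{2m}$, and the preceding observation proves (F2).
Conversely, a clear outer vertex of $\Lambda'$ in level $2m$ has even $y$ and $z$, so the rules give $y/2\in B$ and $z/2\in A$.
Thus, $m\in A+B$, which proves (F3).
Lemma~\ref{lem:upgrade} turns this one-sided filter into a filter.
\end{proof}

\subsection{Interval Tests}

To express a universal quantifier, we put the clear state at the far end of a corridor.
On the way there, the inserted filter runs through an interval and is tested at every point.

\begin{lemma}\label{lem:interval}
Let $L=2^t$ with $t\geq1$.
A filter for $A$ can be turned into a filter for $\{m:[m,m+L)\subseteq A\}$ by adding $O(t^2)$ arcs.
\end{lemma}

\begin{proof}
We construct a one-sided filter for $A^*=\{m:[m-L,m)\subseteq A\}$; Lemma~\ref{lem:upgrade} and a shift by $-2L$ then give the assertion.
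The blocking parity is odd, and the rules are as follows.
\begin{enumerate}[(i)]
\item In even levels, delete all vertices except those with $y\equiv1$ or $y\equiv2L\pmod{4L}$.
\item In odd levels, delete the vertices with even $y$ whose residue modulo $4L$ is not in $\{2,4,\dots,2L\}$.
\item Delete the $z$-edges at the centers with $y$ even and $z$ odd.
\item Delete the vertices with $z\in\overline A+1$ and $y$ even.
\end{enumerate}
Rule (i) is realized by the $(t+1)$-simple set $L+2L\Z$ for even $y$, and by the set $2L\Z$ with $c=1$ for odd $y$.
Rule (ii) is realized by the wave $W_{t+1}+1$.

All vertices with $y=1$, and the edges between them, survive.
They form a path, which we call the \emph{main row}.
The standard state at position $n$ is given by $[1,n-1]$, and the main row proves (F1).
All vertices with $y=0$ or $y=2L+2$ are deleted, so the component of the main row satisfies $1\leq y\leq2L+1$.

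In this component, a vertex of an even level has $y=1$ or $y=2L$.
If $y=2L$, then its only edge is its $x$-edge.
Indeed, its $y$-edge leads to a vertex of the same level with $y=2L\pm1$, which (i) deletes because $L\geq2$, and its $z$-edge is deleted by (iii).
In particular, the only candidate for a clear outer vertex in level $2m$ is $[2L,2m-2L]$, and its only possible neighbor is $\ctr{2L,2m-2L}$ in level $2m+1$.

A path from the main row to this center cannot pass through a vertex with only one edge.
Hence, it ends by running inside level $2m+1$ from a vertex with $y=1$, and it contains
\begin{equation}\label{eq:corridor}
\ctr{1,2m-1},\ [2,2m-1],\ \ctr{2,2m-2},\ [3,2m-2],\ \dots,\ [2L,2m+1-2L],\ \ctr{2L,2m-2L}.
\end{equation}
Rules (i)--(iii) delete nothing from \eqref{eq:corridor}.
Rule (iv) applies precisely to the vertices $[2i,2(m-i)+1]$ with $1\leq i\leq L$, and it keeps all of them exactly when $m\in A^*$.
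This proves (F3).
If $m\in A^*$, then $[2L,2m-2L]$ gives $Q_{2m}$, and the reverse of \eqref{eq:corridor} yields a climb from this vertex to $[1,2m]$, which proves (F2).
\end{proof}

\section{Hardness}\label{sec:hardness}

We first express the truth of a quantified formula by the operations of Section~\ref{sec:operations}.
We then place the resulting filter in a closed theta system and show that its initial and target states can be computed efficiently.

\subsection{Encoding a Quantified Formula}

Let $\Phi=\mathsf{Q}_{n-1}x_{n-1}\cdots\mathsf{Q}_0x_0\,\psi$, where $\psi$ is a conjunction of disjunctions $C_0,\dots,C_{p-1}$, each with at most three literals.
Let $r=n+2p$.
An integer $m\in[0,2^n)$ represents the assignment in which $x_t$ is the digit of weight $2^t$.

\begin{lemma}\label{lem:formula}
One can construct in polynomial time a filter with $O(r^3)$ arcs for a set $A_n$ such that $A_n+2^r\Z=A_n$, and such that $0\in A_n$ if and only if $\Phi$ is true.
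\end{lemma}

\begin{proof}
We encode $\psi$ as a sumset and then eliminate the variables, starting with the lowest digit.
Let $d_j=2^n4^j$.
For a literal $\lambda$, let $d(\lambda)$ be the sum of the numbers $d_j$ with $\lambda\in C_j$.
Define the sumset
\[
A_0=\Bigl(2^r\Z-3\sum_{j<p}d_j\Bigr)
+\sum_{t<n}\{d(\neg x_t),\,2^t+d(x_t)\}
+\sum_{j<p}\bigl(\{0,d_j\}+\{0,d_j\}\bigr).
\]
Adding $2^r\Z$ to each two-element summand does not change $A_0$.
Hence, Lemma~\ref{lem:two-point} and $n+2p$ applications of Lemma~\ref{lem:sum} give a filter for $A_0$.

Let $m\in[0,2^n)$.
In a representation of $m$ as a member of $A_0$, reduction modulo $2^n$ shows that the choices in the first $n$ two-element sets follow the digits of $m$.
Let $k_j$ be the number of literals of $C_j$ that $m$ makes true.
Then $m\in A_0$ exactly when there are $s_j\in\{0,1,2\}$ with
\[
\sum_{j<p}(k_j+s_j-3)4^j\equiv0\pmod{4^p}.
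\]
Each coefficient lies between $-3$ and $2$, so induction on $j$ shows that the congruence holds only if all coefficients vanish.
Thus, $m\in A_0$ if and only if $m$ satisfies $\psi$.

We now define $2^r$-periodic sets $A_1,\dots,A_n$ with the following property.
A multiple $m$ of $2^t$ in $[0,2^n)$ belongs to $A_t$ if and only if $\mathsf{Q}_{t-1}x_{t-1}\cdots\mathsf{Q}_0x_0\,\psi$ is true when $x_t,\dots,x_{n-1}$ are the digits of $m$.
\begin{itemize}
\item \textbf{Case 1: $\mathsf{Q}_t=\exists$.}
Let $A_{t+1}=A_t+(\{0,-2^t\}+2^r\Z)$.
Then $m\in A_{t+1}$ exactly when $m\in A_t$ or $m+2^t\in A_t$.
Lemmas~\ref{lem:two-point} and~\ref{lem:sum} give the filter.
\item \textbf{Case 2: $\mathsf{Q}_t=\forall$.}
Let
\[
A'_t=(A_t\cap2^t\Z)+([0,2^t)+2^r\Z),
\qquad
A_{t+1}=\{m:[m,m+2^{t+1})\subseteq A'_t\}.
\]
An integer belongs to $A'_t$ exactly when the largest multiple of $2^t$ not exceeding it belongs to $A_t$.
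Hence, a multiple $m$ of $2^{t+1}$ belongs to $A_{t+1}$ exactly when both $m$ and $m+2^t$ belong to $A_t$.
Lemmas~\ref{lem:sum} and~\ref{lem:interval} give the filter.
\end{itemize}
For $t=n$, the property says that $0\in A_n$ if and only if $\Phi$ is true.
There are $O(r)$ operations, and each uses one copy of the previous filter and $O(r^2)$ new arcs.
\end{proof}

The standard state of this filter at position zero is clear exactly when $\Phi$ is true, so we cannot expect to compute it.
The reduction needs only states at odd positions.

\begin{lemma}\label{lem:compute}
The following standard states can be computed in time polynomial in $r$ and in the bit lengths of the position and of the shift.
\begin{enumerate}[(a)]
\item The standard state of a filter for a wave of order at most $r$, at any position.
\item The standard state of the filter of Lemma~\ref{lem:formula}, at any odd position.
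\end{enumerate}
\end{lemma}

\begin{proof}
We follow the nesting of the boxes, visiting each box once.
\begin{enumerate}[(a)]
\item The states for $W_1$ are listed in Lemma~\ref{lem:parity}.
For $W_{t+1}$, membership is decided by reading one digit, so we know which of the three states in the proof of Lemma~\ref{lem:upgrade} applies.
Each of them contains the box of Lemma~\ref{lem:doubling} at an explicitly given vertex.
That state consists of one standard state for $W_t$ and two for $W_1$.
\item By Lemma~\ref{lem:upgrade}, an upgraded filter at an odd position contains the one-sided filter in its standard state at the same position.
At an odd position, the box of Lemma~\ref{lem:sum} has an odd label on its $z$-line.
The box of Lemma~\ref{lem:interval} has an even label there, but its inserted filter is shifted by one.
The shift applied afterwards is even.
Thus, in both cases the previous filter is needed only at one of its own odd positions.
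All other inserted filters are filters for waves, to which (a) applies.
\end{enumerate}
Each box changes the magnitude of the labels by $O(2^r)$ at most, provided that the elements $b_0$ and the shifts are reduced modulo the period.
Hence, all numbers have polynomially many bits.
\end{proof}

\subsection{Proofs of the Main Results}

The closed system below allows the label of the $y$-line to change only while the $z$-line passes its test.

\begin{lemma}\label{lem:closed}
Let $A$ be an intersection of finitely many sets with given filters, and let $z_0$ be odd.
Consider the closed theta system with the following rules.
\begin{enumerate}[(i)]
\item Delete the $y$-edges at all centers with $z$ odd.
\item Delete the vertices with $z\in\overline A$ and $y$ odd.
\end{enumerate}
In its graph, let $I=I(T([0,z_0]))$ and $I'=I(T([1,1]))$.
\begin{enumerate}[(a)]
\item If $0\in A$, then $I'$ is reachable from $I$.
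\item If $\ell$ jumps lead from $I$ to $I'$, then $|2m-z_0|\leq\ell$ for some $m\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We examine how a walk in $\Lambda'$ can leave the path formed by the vertices with $y=0$.
This whole path survives.
\begin{enumerate}[(a)]
\item Follow the path from $[0,z_0]$ to $\ctr{0,0}$, and continue through $[1,0]$ and $\ctr{1,0}$ to $[1,1]$.
This walk lies in $\Lambda'$, so Lemmas~\ref{lem:simulation}(a) and~\ref{lem:graph}(a) apply.
\item By Lemma~\ref{lem:graph}(b), at most $\ell$ steps lead from $T([0,z_0])$ to a state in which the walker is at $J'$ and the $y$-line has an odd label.
As in the proof of Lemma~\ref{lem:simulation}(b), these steps describe a walk in $\Lambda'$ with at most $\ell$ edges, and this walk uses a $y$-edge.
By (i), the coordinate $z$ is even on that edge.
One end of the edge has odd $y$, so (ii) gives $z=2m$ with $m\in A$.
Each earlier edge changes $z$ by at most one.
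\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce from the truth of quantified Boolean formulas.
The problem belongs to $\PSPACE$, because a sequence can be guessed one move at a time in polynomial space and Savitch's theorem applies.

Given $\Phi$, take the set $A_n$ of Lemma~\ref{lem:formula}, and apply Lemma~\ref{lem:closed} with $A=A_n\cap2^r\Z$ and $z_0=1$.
If $\Phi$ is true, then $0\in A$, so $I'$ is reachable from $I$.
If $\Phi$ is false, then $A$ is empty by periodicity, so $I'$ is not reachable.

The graph has $O(r^3)$ vertices.
Its maximum degree is at most four by Section~\ref{sec:graph}, and its treewidth is at most three by Lemma~\ref{lem:width}.
In both $T([0,1])$ and $T([1,1])$, the inserted filters are at position one.
Hence, Lemmas~\ref{lem:compute} and~\ref{lem:graph} compute $I$ and $I'$ in polynomial time.
Both sets are maximum, so the same instance serves for all three rules, with threshold $|I|-1$ under Token Addition/Removal.
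\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We start a single wave filter far from every position that it accepts.
For $t\geq2$, apply Lemma~\ref{lem:closed} with $A=W_t$ and $z_0=-2^{t-1}-1$.
By Corollary~\ref{cor:waves}, the graph has $O(t)$ vertices, and $I'$ is reachable because $0\in W_t$.
Every $m\in W_t$ satisfies $m\geq0$ or $m\leq-2^{t-1}-1$, so $|2m-z_0|>2^{t-1}$.
Thus, every sequence has more than $2^{t-1}$ moves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kpvc}]
We use the pendant paths of Bre\v{s}ar et al.~\cite{Bresar} and of Hoang, Suzuki and Yagita~\cite{HSY}.
Membership in $\PSPACE$ follows as before.
Let $(G,I,I')$ be an instance from Theorem~\ref{thm:main}, and obtain $G'$ by attaching a path with $\lfloor(k-1)/2\rfloor$ new vertices to every vertex of $G$.
The treewidth remains at most three.

Every vertex cover of $G$ is a $k$-path vertex cover of $G'$.
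Conversely, an edge of $G$ and its two attached paths form a path on at least $k$ vertices.
Hence, moving each token of a $k$-path vertex cover to the vertex of $G$ on its attached path gives a vertex cover of $G$ of no larger size.
The complements of $I$ and $I'$ in $G$ are therefore minimum $k$-path vertex covers of $G'$.
Slides from $I$ to $I'$ give slides between these covers.
In the other direction, jumps between these covers project to jumps between minimum vertex covers of $G$, after repetitions are omitted, and taking complements gives jumps from $I$ to $I'$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have proved that \textsc{Independent Set Reconfiguration} is $\PSPACE$-complete at treewidth three under all three standard rules, and that shortest sequences in such graphs can have length exponential in the order of the graph.
Both results rest on subgraphs whose behavior is determined by a single count.

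Our construction does not reach treewidth two, because it needs separators with three vertices: two carry tokens through a filter, and the third receives the outcome of its test.
If Token Jumping is solvable in polynomial time at treewidth two, as the conjecture recorded in~\cite{AHMS} predicts, then Theorem~\ref{thm:main} gives the exact threshold for that rule.

We have not tried to make the graphs planar or subcubic.
Van der Zanden~\cite{Zanden} obtains both properties for some constant treewidth, and it would be interesting to know whether they can be combined with treewidth three.
Another question is the least pathwidth for which Token Jumping is hard.

\end{document}
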